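\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fd{\mathfrak d}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fr{\mathfrak r}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\hol{\mathfrak{hol}(\nabla)}
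\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\H{\mathbb H}
\def\K{\mathcal K}
\def\hcx{\{J_\alpha\}}
\def\ep{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{The Lie algebras that occur in the Obata holonomy of hypercomplex nilmanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which complex linear Lie algebras arise by restricting the complexified Obata holonomy algebra of a hypercomplex nilmanifold, of any nilpotency step, to an invariant subspace. They are exactly those whose radical consists of nilpotent endomorphisms and whose Levi factor has no ideal isomorphic to $\fsl(2,\C)$. In particular, every complex simple Lie algebra of rank at least two, the exceptional ones included, is the Levi factor of such a holonomy algebra, and it can be made to act through any prescribed representation. We also prove that compact simple factors never appear and that solvable holonomy implies $\H$-solvability. Non-solvable holonomy is already present in step $3$ and real dimension $12$, and both values are optimal.
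\end{abstract}

{\let\thefootnote\relax\footnotetext{\textbf{Mathematics Subject Classification:} 53C26, 53C29, 22E25, 17B20.\\ \textbf{Keywords:} Hypercomplex nilmanifold, Obata connection, holonomy, Levi decomposition, nilpotent pencil.}}

\section{Introduction}

A hypercomplex nilmanifold is a compact quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group, endowed with three left-invariant complex structures that multiply like the imaginary quaternions. These manifolds are a basic testing ground for non-K\"ahler hypercomplex geometry, because their local invariants can be read off from the Lie algebra $\g$ of $G$.

The main such invariant is the holonomy algebra $\hol\subset\gl(n,\H)$ of the Obata connection \cite{Ob}. For compact Lie groups it has been studied in \cite{Sol,BFGV}. For nilmanifolds, Barberis, Dotti and Verbitsky \cite{BDV} proved that $\hol\subset\fsl(n,\H)$. Andrada, Barberis and Brienza showed that $\hol$ is abelian whenever $\g$ is $2$-step nilpotent \cite[Theorem 6.1]{ABB}. The same holds for abelian hypercomplex structures and for all the other examples surveyed in \cite[Section 7]{ABB}, which led them to ask whether it holds in general \cite[Question 7.4]{ABB}.

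Behind that question lies a classification problem: \emph{which Lie algebras, and which representations, appear in the Obata holonomy of a hypercomplex nilmanifold?} We solve it over the complex numbers. Say that a complex linear Lie algebra $\h\subset\gl(V)$ \emph{occurs} in $\hol$ if it is the restriction of $\hol\otimes\C$ to an invariant subspace of $\g\otimes\C$. Our main result (Theorem \ref{thm:main}) is that $\h$ occurs for some hypercomplex nilmanifold if and only if
\begin{itemize}
\item[(i)] the radical of $\h$ consists of nilpotent endomorphisms, and
\item[(ii)] the Levi factor of $\h$ has no ideal isomorphic to $\fsl(2,\C)$.
\end{itemize}
Thus type $A_1$ is forbidden in every nilpotency step, while all the other Cartan types appear, in all their representations. In particular, the question above has a negative answer.

In Section \ref{sec:restr} we prove that (i) and (ii) are necessary and that the Levi factor of $\hol$ has no compact ideals (Theorem \ref{thm:restr}). We deduce that $\g$ is $\H$-solvable, in the sense of Gorginyan \cite{Gor1}, as soon as $\hol$ is solvable. This was known for flat Obata connections \cite{Gor2} and in step $2$ \cite[Theorem 5.4]{ABB}.

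Section \ref{sec:constr} contains the main construction. We show that every rational pencil of nilpotent matrices is the Obata connection of a hypercomplex nilmanifold, restricted to a parallel subbundle with flat quotient (Theorem \ref{thm:realization}). Our Lie algebras are semidirect products, as in \cite{BF} and \cite[Proposition 4.4]{ABB}. There the action is $\H$-linear and creates no new holonomy, whereas here it is not $\H$-linear. In Section \ref{sec:pencils} we produce the required pencils, and in Section \ref{sec:main} we obtain the classification.

In the last section we give an explicit $3$-step example of dimension $12$ with holonomy algebra $\fsl(2,\H)\ltimes\H^2$. We do not determine which non-compact real forms appear, and we close with this question.

\section{Preliminaries}\label{sec:prelim}

Let $\g$ be a real Lie algebra. A \emph{hypercomplex structure} $\hcx$ on $\g$ is a triple of integrable complex structures with $J_1J_2=-J_2J_1=J_3$. For $y\in S^2$ the endomorphism $J_y=\sum y_\alpha J_\alpha$ is then integrable as well, so its $(-i)$-eigenspace $\p_y$ is a subalgebra of $\g_\C=\g\otimes_\R\C$. The \emph{Obata connection} is the unique linear map $\nabla\colon\g\to\gl(\g)$ such that
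\begin{equation}\label{eqn:obata}
\nabla_XY-\nabla_YX=[X,Y],\qquad \nabla_XJ_\alpha=J_\alpha\nabla_X .
\end{equation}
Conversely, suppose that three almost complex structures satisfy the quaternionic relations and that some $\nabla$ satisfies \eqref{eqn:obata}. Then they are integrable, being parallel for a torsion-free connection, and $\nabla$ is their Obata connection. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ obeys the Bianchi identity
\begin{equation}\label{eqn:bianchi}
R(X,Y)Z=R(X,Z)Y-R(Y,Z)X .
\end{equation}

Fix $j_1,j_2,j_3\in\mathfrak{su}(2)$ satisfying the quaternionic relations. Since $\H\otimes\C\cong M_2(\C)$, there is a complex vector space $E$ such that $\g_\C=E\otimes\C^2$ and $J_\alpha=1\otimes j_\alpha$. The subalgebras $\p_y$ are exactly the subspaces $E\otimes h$ with $0\ne h\in\C^2$.

Let $\g$ be nilpotent. By Mal'cev's criterion \cite{Mal}, the corresponding simply connected group $G$ has a lattice $\Gamma$ if and only if $\g$ has a basis with rational structure constants. The holonomy algebra of $\Gamma\backslash G$ is that of $G$, and it is computed as follows.

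\begin{theorem}[{\cite[Chapter X, \S4]{KN}}]\label{thm:AS}
Let $\fl\subset\gl(\g)$ be the Lie algebra generated by the operators $\nabla_X$, $X\in\g$. Then $\hol$ is the ideal of $\fl$ generated by the operators $R(X,Y)$.
\end{theorem}

\begin{definition}
A complex Lie algebra $\h\subset\gl(V)$ \emph{occurs} in $\hol$ if $V$ can be identified with a $\hol$-invariant complex subspace of $\g_\C$ in such a way that $\h$ is the restriction of $\hol\otimes\C$.
\end{definition}

Equivalently, $\h$ is the complex span of the holonomy algebra of a parallel subbundle of $TG\otimes\C$. We shall use the following standard fact twice.

\begin{lemma}\label{lem:radical}
If a complex linear Lie algebra is generated by nilpotent endomorphisms, then its radical consists of nilpotent endomorphisms.
\end{lemma}
\begin{proof}
By Lie's theorem, the radical acts by scalars on each composition factor of the representation. The generators act there with zero trace, hence so does the whole algebra. The scalars therefore vanish.
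\end{proof}

\section{Restrictions on the Obata holonomy}\label{sec:restr}

In this section $(\g,\hcx)$ is a nilpotent hypercomplex Lie algebra of arbitrary step. We extend $\nabla$ complex bilinearly to $\g_\C$.

\begin{lemma}\label{lem:nilp}
For each $y\in S^2$, the map $X\mapsto\nabla_X$ is a representation of $\p_y$ on $\g_\C$ by nilpotent endomorphisms.
\end{lemma}
\begin{proof}
Let $X\in\p_y$ and $Y\in\p_{-y}$. Then $\nabla_XY\in\p_{-y}$ and $\nabla_YX\in\p_y$, so $\nabla_XY\equiv[X,Y]$ modulo $\p_y$. Thus $\nabla_X$ acts on $\p_{-y}\cong\g_\C/\p_y$ as $\ad_X$ does, which proves the claim on $\p_{-y}$. If $y'\perp y$, then $J_{y'}$ maps $\p_{-y}$ onto $\p_y$ and commutes with $\nabla_X$. Hence the claim holds on $\p_y$ too.
\end{proof}

\begin{theorem}\label{thm:restr}
Let $\hol=\s\ltimes\fr$ be a Levi decomposition. Then:
\begin{enumerate}
\item[$(1)$] the radical $\fr$ consists of nilpotent endomorphisms;
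\item[$(2)$] $\s\otimes\C$ has no ideal isomorphic to $\fsl(2,\C)$;
\item[$(3)$] $\s$ has no compact simple ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $\g_\C=\p_y\oplus\p_{-y}$, Lemma \ref{lem:nilp} shows that $\fl\otimes\C$ is generated by nilpotent endomorphisms. By Lemma \ref{lem:radical}, $\rad\fl$ consists of nilpotent endomorphisms. By Theorem \ref{thm:AS}, $\nabla$ induces a surjective homomorphism $\g\to\fl/\hol$, so $\fl/\hol$ is nilpotent. Consequently $\hol$ maps onto the semisimple algebra $\fl/\rad\fl$, and
\begin{equation}\label{eqn:levi}
\fr=\hol\cap\rad\fl,\qquad \s\cong\fl/\rad\fl .
\end{equation}

(2) If the assertion fails, \eqref{eqn:levi} gives a surjection $\pi\colon\fl\otimes\C\to\fsl(2,\C)$. The image of $L=\pi\circ\nabla\colon E\otimes\C^2\to\fsl(2,\C)$ generates $\fsl(2,\C)$. By Lemma \ref{lem:nilp}, each $L(x\otimes h)$ is $\ad$-nilpotent. The nilpotent cone of $\fsl(2,\C)$ contains no plane, so all the spaces $L(x\otimes\C^2)$ and $L(E\otimes h)$ have dimension at most one.

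Suppose that $L(x\otimes h)$ and $L(x'\otimes h')$ are non-zero. Choose $k\in\C^2$ such that $L(x\otimes k)$ and $L(x'\otimes k)$ are both non-zero. In the sequence
\[
L(x\otimes h),\quad L(x\otimes k),\quad L(x'\otimes k),\quad L(x'\otimes h')
\]
consecutive terms are proportional. Hence the image of $L$ has dimension at most one, a contradiction.

(3) If the assertion fails, there is a surjection $\pi\colon\fl\to\fk$ with $\fk$ compact and simple. Put $L(X)=\ad\pi(\nabla_X)$, acting on $\fk\otimes\C$. For an invariant Hermitian product we have $L(Z)^*=-L(\bar Z)$ for all $Z\in\g_\C$. By Lemma \ref{lem:nilp}, the form
\[
F(X,Y)=[L(X),L(Y)]-L([X,Y])
\]
vanishes on both eigenspaces of $J_2$, so $F(J_2X,J_2Y)=F(X,Y)$.

Let $\p$ be the $(-i)$-eigenspace of $J_1$. By Lemma \ref{lem:nilp} and Engel's theorem, there is $v\neq0$ with $L(\p)v=0$. Taking adjoints, we get $\langle L(X)v,v\rangle=0$ for all $X\in\p\oplus\bar\p=\g_\C$. It follows that
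\[
\langle F(Z,\bar Z)v,v\rangle=-|L(\bar Z)v|^2,\qquad Z\in\p .
\]
Now $Z'=J_2\bar Z$ also belongs to $\p$, and $F(Z',\bar Z')=F(\bar Z,Z)=-F(Z,\bar Z)$. Adding the identities for $Z$ and $Z'$ gives $L(\bar Z)v=0$. Thus $L(\g)v=0$, and $v$ is central in $\fk\otimes\C$. This is impossible.
\end{proof}

Set $\g_0^\H=\g$, and let $\g_k^\H$ be the smallest $\hcx$-invariant subspace containing $[\g^\H_{k-1},\g^\H_{k-1}]$. Following \cite{Gor1}, $\g$ is called \emph{$\H$-solvable} if $\g_k^\H=0$ for some $k$.

\begin{corollary}\label{cor:solv}
If $\hol$ is solvable, then the operators $\nabla_X$ are simultaneously strictly triangular and $\g$ is $\H$-solvable. Moreover, for any lattice $\Gamma$ the full holonomy group of $\Gamma\backslash G$ is unipotent.
\end{corollary}
\begin{proof}
By \eqref{eqn:levi}, $\fl=\rad\fl$ consists of nilpotent endomorphisms, so Engel's theorem applies. The subspaces $\fl^k\g$ are $\hcx$-invariant and vanish for large $k$. By \eqref{eqn:obata} and induction, $\g_k^\H\subset\fl^k\g$. Finally, in a left-invariant frame, parallel transport along any path belongs to $\exp\fl$.
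\end{proof}

\section{Construction of hypercomplex nilmanifolds from nilpotent pencils}\label{sec:constr}

Lemma \ref{lem:nilp} says that each space $\nabla(x\otimes\C^2)$ consists of nilpotent matrices. We now show that these spaces can be essentially arbitrary.

\begin{definition}
A \emph{nilpotent pencil} on a finite-dimensional vector space $V$ is a pair $(A,B)$ of endomorphisms all of whose linear combinations are nilpotent. We write $L(\lambda)=A+\lambda B$. If $V$ is complex, $\fd(A,B)$ denotes the derived algebra of the complex Lie algebra generated by $A$ and $B$. The pencil is \emph{rational} if $A$ and $B$ have rational entries in some basis.
\end{definition}

\begin{example}
It is classical that a nilpotent pencil need not be triangularizable (see \cite{MOR}). For $A=E_{12}+E_{23}$ and $B=E_{32}-E_{21}$ one has $L(\lambda)^3=0$ and $[A,B]=\diag(-1,2,-1)$, and it follows that $\fd(A,B)=\fsl(3,\C)$.
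\end{example}

\begin{theorem}\label{thm:realization}
Let $(A,B)$ be a rational nilpotent pencil on a complex vector space $V$. There is a hypercomplex nilmanifold whose Lie algebra $\g$ contains a $\nabla$-invariant subspace $V\otimes\C^2$ such that:
\begin{enumerate}
\item[$(1)$] the restriction of $\hol$ to $V\otimes\C^2$ is $\fd(A,B)\otimes1$;
\item[$(2)$] every element of $\hol$ maps $\g$ into $V\otimes\C^2$.
\end{enumerate}
In particular, $\fd(A,B)\subset\gl(V)$ occurs in $\hol$, and $\hol$ is an extension of $\fd(A,B)$ by an abelian ideal.
\end{theorem}

\subsection*{The construction}
Until the proof of Theorem \ref{thm:realization}, all vector spaces are over $\Q$. Let $S=\Q[X_0,X_1]$ and $\mathfrak m=(X_0,X_1)$, and put $X(\lambda)=X_0+\lambda X_1$. By a \emph{module} we mean an $S$-module in which every element is annihilated by a power of $\mathfrak m$. We write $V\oplus\lambda V$ for the space of $V$-valued polynomials of degree at most one in $\lambda$.

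\begin{definition}
An \emph{evaluation} for a pencil $L(\lambda)$ on $V$ is a module $U$ together with a linear map $\ev\colon U\to V\oplus\lambda V$ such that
\begin{equation}\label{eqn:ev}
\ev(X_0u)+\lambda\ev(X_1u)=L(\lambda)\ev(u),\qquad u\in U .
\end{equation}
\end{definition}

As we shall see, a bijective evaluation yields a nilpotent hypercomplex Lie algebra. We obtain one by enlarging $V$ twice. The first enlargement makes the evaluation surjective. It uses a splitting of Laurent polynomials borrowed from Ward's twistor construction \cite{Wa}.

\begin{lemma}\label{lem:surj}
Every nilpotent pencil on $V$ extends to a nilpotent pencil on a space $V'\supset V$ which has a surjective evaluation and induces commuting operators on $V'/V$.
\end{lemma}
\begin{proof}
The proof is divided into four steps.

\smallskip\noindent\textbf{Step 1:} \emph{a space of polynomials.}
Put $\Lambda=\Q[\lambda,\lambda^{-1}]$ and $N=\dim V$, so that $L(\lambda)^N=0$. Let $X_i$ act on $V\otimes\Lambda[a_0,a_1]$ as $-\partial/\partial a_i$, and set
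\[
\K=\{f\in V\otimes\Lambda[a_0,a_1]\mid X(\lambda)f=L(\lambda)f\},\qquad z=a_1-\lambda a_0 .
\]
The space $\K$ is stable under $X_0$ and $X_1$, and under multiplication by $\Lambda$ and by $z$. In the variables $(a_0,z)$ we have $X(\lambda)=-\partial/\partial a_0$. Hence $\K$ consists of the polynomials
\begin{equation}\label{eqn:K}
f=\exp(-a_0L(\lambda))\,\varphi(z),\qquad \varphi\in V\otimes\Lambda[z].
\end{equation}
Let $\ep(f)=f(0,0)\in V\otimes\Lambda$. Then
\begin{equation}\label{eqn:eps}
\ep(X_0f)+\lambda\,\ep(X_1f)=L(\lambda)\ep(f),\qquad f\in\K .
\end{equation}
Let $\K_+$ and $\K_-$ consist of the elements of $\K$ that are polynomial in $\lambda$ and in $\lambda^{-1}$, respectively. Let $F\subset\K$ consist of the elements of degree at most $N$ in $(a_0,a_1)$, and put $F_\pm=F\cap\K_\pm$. We claim that:
\begin{itemize}
\item[(a)] $\ep(F_+)=V[\lambda]$ and $\ep(F_-)=V[\lambda^{-1}]$;
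\item[(b)] $F\cap\ker\ep\subset zF$;
\item[(c)] $F=W+F_++F_-$ for some finite-dimensional $S$-submodule $W\subset F$.
\end{itemize}
For (a), use $\exp(-a_0L(\lambda))v$ and $\exp(-a_1\lambda^{-1}L(\lambda))v$. Claim (b) follows from \eqref{eqn:K}, because $\ep(f)=\varphi(0)$. For (c), note that $\Lambda$ is Noetherian, so $F$ has finitely many generators $f_j$ over $\Lambda$. All but finitely many of the elements $\lambda^kf_j$, $k\in\mathbb Z$, lie in $F_+$ or in $F_-$. Let $W$ be the span of the remaining ones and of all their partial derivatives with respect to $a_0,a_1$.

\smallskip\noindent\textbf{Step 2:} \emph{the extended pencil.}
On $W$, write $\ep=\ep_++\ep_-$, where $\ep_+$ takes values in $V[\lambda]$ and $\ep_-$ in $\lambda^{-1}V[\lambda^{-1}]$. Extend these maps $\Lambda$-linearly to $W\otimes_\Q\Lambda$. By \eqref{eqn:eps},
\[
\ep_+X(\lambda)-L(\lambda)\ep_+=L(\lambda)\ep_--\ep_-X(\lambda).
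\]
Applied to an element of $W$, the left side is polynomial in $\lambda$ and the right side is polynomial in $\lambda^{-1}$. So both sides equal a map $c\colon W\to V$ independent of $\lambda$. On $V'=V\oplus W$ define
\[
L'(\lambda)(v,w)=\bigl(L(\lambda)v+cw,\;X(\lambda)w\bigr).
\]
This is a nilpotent pencil, and it induces the commuting pair $(X_0,X_1)$ on $V'/V=W$. The map $\sigma(w)=(\ep_+w,w)$ satisfies $\sigma X(\lambda)=L'(\lambda)\sigma$.

\smallskip\noindent\textbf{Step 3:} \emph{the evaluation.}
The space $T=\operatorname{span}_\Q\{1,\lambda,z\}$ is a module, with $X_0z=\lambda$, $X_1z=-1$ and $X_i1=X_i\lambda=0$. Let $X_i$ act on $T\otimes_\Q W$ by the Leibniz rule. Then the multiplication map $\mu\colon T\otimes W\to\K$ is a morphism of modules. For $t\in T\otimes W$, let $t^\circ\in W\oplus\lambda W\subset W\otimes\Lambda$ be obtained by setting $z=0$ in the first factor. One checks on $1\otimes w$, $\lambda\otimes w$ and $z\otimes w$ that
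\begin{equation}\label{eqn:t}
\ep(\mu t)=\ep(t^\circ),\qquad (X_0t)^\circ+\lambda(X_1t)^\circ=X(\lambda)t^\circ .
\end{equation}
Define a module $U'$ and a map $\ev'$ by
\[
U'=\{(t,g)\in(T\otimes W)\oplus\K_+\mid \mu t-g\in\lambda\K_-\},\qquad
\ev'(t,g)=\sigma(t^\circ)-(\ep g,0).
\]
The $V$-component of $\ev'(t,g)$ is
\[
\ep_+t^\circ-\ep g=\ep(\mu t-g)-\ep_-t^\circ .
\]
The left side contains no negative power of $\lambda$, and the right side contains no power greater than one. So $\ev'$ takes values in $V'\oplus\lambda V'$. Condition \eqref{eqn:ev} follows from \eqref{eqn:eps}, \eqref{eqn:t} and $\sigma X(\lambda)=L'(\lambda)\sigma$.

\smallskip\noindent\textbf{Step 4:} \emph{surjectivity.}
Let $v\in V\oplus\lambda V$ and $w\in W\oplus\lambda W\subset T\otimes W$. By (a), there are $g_\pm\in F_\pm$ with
\[
\ep g_+=\ep_+w-v,\qquad \lambda\,\ep g_-=\ep_-w+v .
\]
Then $\mu w-g_+-\lambda g_-$ lies in $F\cap\ker\ep$. By (b) and (c), it equals $z(w'+f_++f_-)$ with $w'\in W$ and $f_\pm\in F_\pm$. Put $t=w-z\otimes w'$ and $g=g_++zf_+\in\K_+$. Since $\lambda^{-1}z$ is polynomial in $\lambda^{-1}$, we have $\mu t-g=\lambda g_-+zf_-\in\lambda\K_-$. Thus $(t,g)\in U'$, and $\ev'(t,g)=(\ep_+w-\ep g_+,w)=(v,w)$.
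\end{proof}

The kernel of $\ev'$ need not be a submodule, so we cannot divide by it. The second enlargement removes it.

\begin{lemma}\label{lem:bij}
Every nilpotent pencil on $V$ extends to a nilpotent pencil on a space $V''\supset V$ which has a bijective evaluation and induces commuting operators on $V''/V$.
\end{lemma}
\begin{proof}
Take $V'$, $U'$ and $\ev'$ from Lemma \ref{lem:surj}. Choose $u_1,\dots,u_r\in U'$ whose images form a basis of $V'\oplus\lambda V'$, and $k\geq1$ such that $\mathfrak m^{k+1}u_j=0$ for all $j$. Write $S_k=S/\mathfrak m^k$ and $\partial_i=\partial/\partial X_i$, and define
\[
\vartheta\colon S_{k+1}\oplus S_{k-1}\to S_k\oplus\lambda S_k,\qquad
\vartheta(f,g)=\lambda\,\partial_0f-\partial_1f+X(\lambda)g .
\]
We have
\[
\vartheta(X_0f,X_0g)=X_0\vartheta(f,g)+\lambda f,\qquad \vartheta(X_1f,X_1g)=X_1\vartheta(f,g)-f .
\]
So $\vartheta$ is an evaluation for the pencil $X(\lambda)$ on $S_k$.

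If $\vartheta(f,g)=0$, then $\partial_0f=-X_1g$ and $\partial_1f=X_0g$ in $S_k$. Hence $X_0\partial_0f+X_1\partial_1f=0$ in $S_{k+1}$. By Euler's formula $f$ is constant, and then $g=0$. Thus $\ker\vartheta=\Q\,(1,0)$. Since $\dim S_{k+1}+\dim S_{k-1}=2\dim S_k+1$, the map $\vartheta$ is onto.

Now give $V''=V'\oplus S_k^{\,r}$ the pencil $L'(\lambda)\oplus X(\lambda)$. On $U=(S_{k+1}\oplus S_{k-1})^r$ put
\[
\ev\bigl((f_j,g_j)_j\bigr)=\Bigl(\ev'\bigl(\textstyle\sum_jf_ju_j\bigr),\ \bigl(\vartheta(f_j,g_j)\bigr)_j\Bigr).
\]
Both components satisfy \eqref{eqn:ev}. The second is onto and has kernel $\Q^r$, which the first maps bijectively onto $V'\oplus\lambda V'$. Hence $\ev$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Apply Lemma \ref{lem:bij} to a rational form of $V$ and extend scalars to $\C$, keeping the same notation. Call the extended pencil $(A_0,A_1)$. Let $h_0,h_1$ be the standard basis of $\C^2$. We identify $U$ with $V''\otimes\C^2$ by declaring that $u=v_0\otimes h_0+v_1\otimes h_1$ when $\ev(u)=\lambda v_0-v_1$.

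The polynomials $p_i=\ev(X_iu)-A_i\ev(u)$ have degree at most one, and $p_0+\lambda p_1=0$ by \eqref{eqn:ev}. So $p_1=-b(u)$ and $p_0=\lambda b(u)$ for a linear map $b\colon U\to V''$. In other words,
\begin{equation}\label{eqn:action}
X_iu=(A_i\otimes1)u+b(u)\otimes h_i,\qquad i=0,1 .
\end{equation}

Let $\g=(\C X_0\oplus\C X_1)\ltimes U$, with both summands abelian and $[X_i,u]=X_iu$. This is a complex nilpotent Lie algebra defined over $\Q$. We regard it as a real Lie algebra; the corresponding group has a lattice. Setting $X_i=(1,0)\otimes h_i$, we have $\g=(\C\oplus V'')\otimes\C^2$, and we put $J_\alpha=1\otimes j_\alpha$. (This is the passage from complex product structures to hypercomplex structures used in \cite{AS}.) Define a complex linear map $\nabla$ by
\[
\nabla_{X_i}=\begin{pmatrix}0&0\\0&A_i\end{pmatrix}\otimes1,\qquad
\nabla_u=\begin{pmatrix}0&0\\-b(u)&0\end{pmatrix}\otimes1\quad(u\in U).
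\]
Then $\nabla_{X_i}X_j=0$ and $\nabla_uu'=0$, while $\nabla_{X_i}u-\nabla_uX_i=[X_i,u]$ by \eqref{eqn:action}. So \eqref{eqn:obata} holds, and $\hcx$ is hypercomplex with Obata connection $\nabla$.

The subspaces $V\otimes\C^2\subset U$ are $\nabla$-invariant, and every $\nabla_u$ vanishes on $U$. Therefore
\[
R(u,u')=0,\qquad R(X_i,u)|_U=0,\qquad R(X_0,X_1)=(0\oplus[A_0,A_1])\otimes1 .
\]
By Theorem \ref{thm:AS}, $\hol$ acts on $V$ as the ideal generated by $\C[A,B]$ in the Lie algebra generated by $\C A+\C B$. This ideal is $\fd(A,B)$, which proves (1).

Since $A_0$ and $A_1$ commute on $V''/V$, the image of $R(X_0,X_1)$ lies in $V\otimes\C^2$. For $u\in U$ we can write $R(X_i,u)X_j=r_i\otimes h_j$ with $r_i\in V''$. By \eqref{eqn:bianchi},
\[
r_0\otimes h_1-r_1\otimes h_0=R(X_0,X_1)u\in V\otimes\C^2,
\]
so $r_0,r_1\in V$. Thus all curvature operators map $\g$ into $V\otimes\C^2$. The elements of $\fl$ with this property form an ideal, and (2) follows.

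By (2), any two elements of $\hol$ that vanish on $V\otimes\C^2$ have zero product. So the kernel of $\hol\to\fd(A,B)$ is abelian. Finally, $\hol$ commutes with the scalar multiplication of the complex space $\g$. Hence $\g\otimes_\R\C\cong\g\oplus\bar\g$ as complex $\hol$-modules, and the invariant subspace $V\otimes h_0$ of the first summand shows that $\fd(A,B)$ occurs.
\end{proof}

\section{Nilpotent pencils with prescribed derived algebra}\label{sec:pencils}

Let $\s=\n^-\oplus\mathfrak t\oplus\n$ be a triangular decomposition of a complex semisimple Lie algebra. Put $\fb=\mathfrak t\oplus\n$, and let $\kappa$ be the Killing form. Rationality in $\s$ refers to a Chevalley basis. Every finite-dimensional $\s$-module has a compatible rational form, and nilpotent elements of $\s$ act on it nilpotently. We need two classical results.
\begin{itemize}
\item[(F1)] An element of $\n$ is \emph{principal} if its components in all simple root spaces are non-zero. Such an element lies in no Borel subalgebra other than $\fb$, and its centralizer is an abelian subalgebra of $\n$ \cite[\S5]{Ko}.
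\item[(F2)] The normalizer of a non-zero subalgebra of nilpotent elements is contained in a proper parabolic subalgebra \cite{BT}.
\end{itemize}

\begin{proposition}\label{prop:simple}
If $\s$ has no ideal isomorphic to $\fsl(2,\C)$, then it is generated by two rational elements $A,B$ all of whose linear combinations are nilpotent.
\end{proposition}
\begin{proof}
Assume first that $\s$ is simple. Let $\theta$ be the highest root and $f$ a rational root vector for $-\theta$. Let $\n'\subset\n$ be the sum of the positive root spaces other than that of $\theta$. For $A\in\n'$, a comparison of heights gives $[f,[f,A]]=0$. Setting $B=[f,A]\in\n^-$, we find that
\[
A+\lambda B=\exp(\lambda\ad f)A
\]
is nilpotent for all $\lambda$, and so is $B$. The subalgebra generated by $A$ and $B$ is normalized by $A$ and $f$. It therefore suffices to find a rational $A\in\n'$ such that $A$ and $f$ generate $\s$.

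As the rank is at least two, $\theta$ is not a simple root. So the principal elements form a non-empty Zariski open subset of $\n'$. The elements $A$ for which the subalgebra $\fk$ generated by $A$ and $f$ has the largest possible dimension form another one. We choose a rational $A$ in both, and show that $\fk=\s$.

\smallskip\noindent\textbf{Step 1:} \emph{$\fk$ is semisimple.}
By Lemma \ref{lem:radical}, $\rad\fk$ consists of nilpotent elements. If it were non-zero, $\fk$ would lie in a proper parabolic subalgebra by (F2). This subalgebra would contain a Borel subalgebra through $A$, hence $\fb$ by (F1). But $\fb$ and $f$ generate $\s$.

Thus $\s=\fk\oplus\q$ as $\fk$-modules, where $\q=\fk^\perp$. We write $\q^A$ and $\q^f$ for the centralizers of $A$ and $f$ in $\q$.

\smallskip\noindent\textbf{Step 2:} \emph{for every $Y\in\n'$ there is $\xi\in\q^f$ with $[A,\xi]\equiv Y$ modulo $\fk$.}
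For a Lie polynomial $w$ in two variables, put $w_t=w(A+tY,f)$. Choose $w^1,\dots,w^d$ such that the $w^j_0$ form a basis of $\fk$. By maximality, for small $t$ the $w^j_t$ form a basis of the subalgebra generated by $A+tY$ and $f$. Hence $w_t=\sum c_j(t)w_t^j$ with smooth coefficients $c_j$.

If $w_0=0$, then all $c_j(0)$ vanish, and the derivative $\dot w_0$ lies in $\fk$. So $w_0\mapsto\dot w_0$ is a well-defined $1$-cocycle $\fk\to\s/\fk\cong\q$. It sends $A$ to the class of $Y$ and $f$ to $0$. By Whitehead's lemma it is a coboundary, which is the claim.

\smallskip\noindent\textbf{Step 3:} $\dim\q^A\geq\dim[f,\q]$.
Let $\zeta\in\q$ satisfy $[A,\zeta]\in[f,\q]$. For $Y$ and $\xi$ as in Step 2,
\[
\kappa(Y,\zeta)=\kappa([A,\xi],\zeta)=-\kappa(\xi,[A,\zeta])=0,
\]
because $[f,\xi]=0$. So $\zeta$ is orthogonal to $\n'$, which means that $\zeta=\beta+cf$ with $\beta\in\fb$ and $c\in\C$. The element $[A,\beta]=[A,\zeta]+c[f,A]$ lies both in $\n$ and in $[f,\s]\subset\n^-\oplus\mathfrak t$, so it vanishes. Then $[A,\zeta]=c[A,f]\in\fk\cap\q=0$. Thus the map $\q\to\q/[f,\q]$ induced by $\ad A$ has kernel $\q^A$, and the inequality follows.

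\smallskip\noindent\textbf{Step 4:} $2\dim\q^A\leq\dim[f,\q]$.
The skew form $\kappa(f,[\cdot,\cdot])$ on $\q$ has kernel $\q^f$ and rank $\dim[f,\q]$. By (F1), $\q^A$ is isotropic. It remains to see that $\q^A\cap\q^f=0$. The Killing form is non-degenerate on the centralizer of the semisimple subalgebra $\fk$. By (F1) this centralizer lies in $\n$, where $\kappa$ vanishes, so it is zero.

\smallskip
Steps 3 and 4 give $\q^A=0$. Since $\ad A$ is nilpotent, $\q=0$ and $\fk=\s$.

Now let $\s=\bigoplus\s_i$ with $\s_i$ simple, and choose $(A_i,B_i)$ in $\s_i$ as above. For rational $c>0$, let $\phi_{i,c}$ be the surjection from the free Lie algebra on two generators onto $\s_i$ given by $(cA_i,cB_i)$. There are homogeneous $w,w'$ with $\kappa(\phi_{i,1}w,\phi_{i,1}w')\neq0$. The number $\kappa(\phi_{i,c}w,\phi_{i,c}w')$ depends only on $\ker\phi_{i,c}$, and it is proportional to a positive power of $c$. So different values of $c$ give different kernels, and we can choose the $c_i$ so that the kernels of the $\phi_{i,c_i}$ are pairwise distinct.

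The subalgebra generated by $\sum c_iA_i$ and $\sum c_iB_i$ then projects onto each $\s_i$, so it is semisimple. The projections have distinct kernels, so it is all of $\s$.
\end{proof}

We next allow a radical.

\begin{proposition}\label{prop:general}
Let $\h=\s\ltimes\fr\subset\gl(V)$ be a Levi decomposition of a complex Lie algebra. Suppose that $\fr$ consists of nilpotent endomorphisms and that $\s$ has no ideal isomorphic to $\fsl(2,\C)$. Then there is a rational nilpotent pencil $(\tilde A,\tilde B)$ on a space $\tilde V\supset V$ such that $\fd(\tilde A,\tilde B)$ preserves $V$, restricts to $\h$ on it, and has Levi factor $\s$.
\end{proposition}
\begin{proof}
The hypotheses pass to the dual representation. By duality, it is enough to realize $V$ as a quotient of $\tilde V$. By Engel's theorem, $\fr^NV=0$ for $N=\dim V$.

We first reduce to the rational case. The $\s$-modules $\fr$ and $V$ have rational forms, hence so does $V_1=\bigoplus_{i<N}\fr^{\otimes i}\otimes V$. For $x\in\fr$, let $\tau(x)$ act on $V_1$ by tensoring on the left with $x$, and by zero on the last summand. Let $\fr_1$ be the Lie algebra generated by $\tau(\fr)$. Then $\s\ltimes\fr_1\subset\gl(V_1)$ is defined over $\Q$ and satisfies our hypotheses. The surjection
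\[
V_1\to V,\qquad x_1\otimes\dots\otimes x_i\otimes v\mapsto x_1\cdots x_iv,
\]
is $\s$-equivariant and intertwines $\tau(x)$ with $x$. So $\s\ltimes\fr_1$ induces $\h$ on the quotient $V$. We may thus assume that $\s$, $\fr$ and their action on $V$ are defined over $\Q$.

Take $A,B\in\s$ from Proposition \ref{prop:simple} (both zero if $\s=0$), and $m\geq1$ with $(\ad A)^mB=0$. Choose a rational basis $x_1,\dots,x_d$ of $\fr$ with $[A,x_j]\in\operatorname{span}\{x_i\mid i<j\}$. On $V[t]$ consider the operators
\[
\tilde A=A+\frac{d}{dt},\qquad \tilde B=B+\sum_{j=1}^d\frac{t^{m+j}}{(m+j)!}\,x_j .
\]
They preserve the finite-dimensional rational subspace
\[
\tilde V=\sum_{i\geq0}(\fr^iV)\otimes\C[t]_{\leq i(m+d)} .
\]
On each quotient $(\fr^iV/\fr^{i+1}V)[t]$, the operator $\alpha\tilde A+\beta\tilde B$ is the sum of $\alpha A+\beta B$ and $\alpha\,d/dt$. These commute and are locally nilpotent. So $(\tilde A,\tilde B)$ is a nilpotent pencil on $\tilde V$.

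The algebra $\fd=\fd(\tilde A,\tilde B)$ lies in $\s\ltimes\fr[t]$. Setting $t=0$ gives a homomorphism $\fd\to\h$ and a compatible surjection $\tilde V\to V$. Modulo $\fr[t]$ the operator $d/dt$ is central, so $\fd$ maps onto $[\s,\s]=\s$ with nilpotent kernel. Finally, the value at $t=0$ of $(\ad\tilde A)^{m+j}\tilde B\in\fd$ is
\[
x_j+\sum_{i<j}\binom{m+j}{m+i}(\ad A)^{j-i}x_i .
\]
For $j=1,\dots,d$ these elements form a basis of $\fr$. Hence $\fd\to\h$ is onto.
\end{proof}

\section{Holonomy of hypercomplex nilmanifolds}\label{sec:main}

We can now state and prove the classification.

\begin{theorem}\label{thm:main}
A complex Lie algebra $\h\subset\gl(V)$ occurs in the Obata holonomy algebra of some hypercomplex nilmanifold if and only if
\begin{enumerate}
\item[\textup{(i)}] the radical of $\h$ consists of nilpotent endomorphisms, and
\item[\textup{(ii)}] the Levi factor of $\h$ has no ideal isomorphic to $\fsl(2,\C)$.
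\end{enumerate}
In that case the nilmanifold can be chosen so that $\hol$ and $\h$ have isomorphic Levi factors as real Lie algebras. If $\h$ is semisimple, it can be chosen so that $\hol\cong\h\ltimes\fa$ with $\fa$ abelian.
\end{theorem}
\begin{proof}
If $\h$ occurs, restriction maps $\hol\otimes\C$ onto $\h$, and hence radical onto radical. Conditions (i) and (ii) then follow from Theorem \ref{thm:restr}.

Conversely, apply Theorem \ref{thm:realization} to the pencil given by Proposition \ref{prop:general}. Then $\fd(\tilde A,\tilde B)$ occurs in $\hol$, and so does its restriction $\h$ to $V$. Since $\hol$ is an extension of $\fd(\tilde A,\tilde B)$ by an abelian ideal, it has the same Levi factor.

If $\h$ is semisimple, apply Theorem \ref{thm:realization} directly to the pencil on $V$ given by Proposition \ref{prop:simple}. Here $\fd(A,B)=\h$, and the extension splits by Levi's theorem.
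\end{proof}

\begin{corollary}\label{cor:abstract}
Let $\h$ be a finite-dimensional complex Lie algebra.
\begin{enumerate}
\item[$(1)$] $\h$ is a quotient of $\hol\otimes\C$ for some hypercomplex nilmanifold if and only if its radical is nilpotent and $\fsl(2,\C)$ is not a quotient of $\h$.
\item[$(2)$] Let $\h$ be semisimple. Then $\h$, regarded as a real Lie algebra, is the Levi factor of $\hol$ for some hypercomplex nilmanifold if and only if all its simple ideals have rank at least two.
\item[$(3)$] There are hypercomplex nilmanifolds for which $\hol$ is nilpotent of arbitrarily large derived length.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions in (1) and (2) are necessary by Theorem \ref{thm:restr}. By Ado's theorem, $\h$ has a faithful representation in which its largest nilpotent ideal acts nilpotently, so they are sufficient by Theorem \ref{thm:main}. For (3), apply Theorem \ref{thm:main} to the strictly upper triangular matrices.
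\end{proof}

\begin{remark}
In all these examples $U$ is an abelian $\hcx$-invariant ideal containing $[\g,\g]$, so $\g_2^\H=0$. The classification is therefore the same within the class of $\H$-solvable nilmanifolds. In particular, $\H$-solvability does not imply that $\hol$ is solvable.
\end{remark}

\section{Finale}

The general construction is wasteful in both dimension and step. By \cite[Theorem 6.1]{ABB}, non-abelian holonomy requires step at least $3$. Nilpotent hypercomplex Lie algebras of dimension at most $8$ are at most $2$-step \cite{DF}, so it also requires dimension at least $12$. Both bounds are attained by a single example with non-solvable holonomy.

\begin{proposition}\label{prop:twelve}
Let $\g=\H^3$, with bracket
\[
[(q,v,w),(q',v',w')]=\bigl(0,\ 2\re(\bar qiw'-\bar q'iw),\ q\im v'-q'\im v\bigr),
\]
and let $J_1,J_2,J_3$ be right multiplication by $-i,-j,-k$. Then $(\g,\hcx)$ is the Lie algebra of a $3$-step hypercomplex nilmanifold, and $\hol\cong\fsl(2,\H)\ltimes\H^2$.
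\end{proposition}
\begin{proof}
The first factor acts on $U=\{(0,v,w)\}$ by $\rho(q)(v,w)=(2\re(\bar qiw),\,q\im v)$. Hence
\[
\rho(p)\rho(q)(v,w)=\bigl(2\re(\bar piq\im v),\,0\bigr).
\]
This is symmetric in $p$ and $q$, since $\bar piq-\bar qip$ is real. So the Jacobi identity holds. Triple products of the $\rho(q)$ vanish and $\rho(1)^2\neq0$, so $\g$ is $3$-step nilpotent. Its structure constants are integers.

Write the elements of $\g$ as columns. Left multiplication by
\[
\nabla_{(q,v,w)}=\begin{pmatrix}0&0&0\\ \bar wi&0&\bar qi\\ \re v&q&0\end{pmatrix}
\]
satisfies \eqref{eqn:obata}. Hence $\hcx$ is hypercomplex with Obata connection $\nabla$. Moreover $\fl\subset\fsl(2,\H)\ltimes\H^2$, where $\fsl(2,\H)$ is the lower right block and $\H^2$ is the lower part of the first column.

Let $L(q)$ denote the lower right block of $\nabla_{(q,v,w)}$. Then $[L(i),L(1)]=\diag(2,-2)$. Brackets with this matrix separate the two entries of $L(q)$, and the off-diagonal matrices generate the simple algebra $\fsl(2,\H)$. So $\fl$ maps onto $\fsl(2,\H)$. If $X,Y\in\g$ have first components $i$ and $1$, then
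\begin{equation}\label{eqn:nonzero}
R(X,Y)|_U=[L(i),L(1)]\neq0 .
\end{equation}
Therefore the ideal $\hol$ also maps onto $\fsl(2,\H)$.

As $\H^2$ is an irreducible real $\fsl(2,\H)$-module, $\hol\cap\H^2$ is $0$ or $\H^2$. In the first case, Whitehead's lemma gives a vector $\xi=(1,v,w)$ annihilated by $\hol$. Then $\xi i$ is annihilated too, and \eqref{eqn:bianchi} yields $R(\xi i,\xi)=0$. This contradicts \eqref{eqn:nonzero}.
\end{proof}

Among real simple Lie algebras, our results settle the complex ones and the compact ones, and they exclude $\fsl(2,\R)$. Proposition \ref{prop:twelve} shows that some non-compact real forms do appear. The remaining problem is the following.

\begin{question}
Which non-compact real forms of complex simple Lie algebras are Levi factors of the Obata holonomy algebra of a hypercomplex nilmanifold?
\end{question}

\end{document}
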